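\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Rationality of the field of invariants of ternary octics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the field of $\SL_3$-invariant rational functions of a ternary form of degree eight is purely transcendental, over every field of characteristic zero. Equivalently, the product of the moduli space of plane octics with a line is rational. The proof rests on a contravariant of degree seven which is affine-linear in the direction of every eighth power. We do not decide whether the moduli space itself is rational.
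\end{abstract}

\maketitle

\section*{Introduction}

This note solves the rationality problem for the field of invariants of ternary forms of degree eight. For binary forms the corresponding problem was solved in all degrees by Katsylo and Bogomolov (see \cite{BK}). For ternary forms of degree $d$ it is closely related to the rationality of the moduli space $\mathcal{C}_d$ of plane curves of degree $d$, because the field of invariants is the function field of $\mathcal{C}_d\times\IP^1$.

The spaces $\mathcal{C}_d$ were studied by Shepherd-Barron \cite{SB}, by Katsylo \cite{K3k, K3}, and by B\"ohning and Graf von Bothmer \cite{BB}. Building on these works, B\"ohning, Graf von Bothmer and Kr\"oker \cite{BBK} showed that $\mathcal{C}_d$ is rational over $\IC$ for all $d$ outside an explicit list of fifteen degrees. The value $d=8$ is on this list, and to our knowledge the rationality question has remained open in this degree, both for the moduli space and for the field of invariants.

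We answer the question for the field of invariants. For the moduli space our result falls short by one variable: we prove that $\mathcal{C}_8\times\IP^1$ is rational, but not that $\mathcal{C}_8$ is.

\subsection*{Ternary forms and covariants}

Let $E$ be a vector space of dimension three over a field $k$ of characteristic zero, and let $V=\Sym^8E$. The field $k(V)^{\SL(E)}$ has transcendence degree $37$. As $\SL(E)$ is a special group acting generically freely on $V$, this field becomes purely transcendental after adjoining eight variables. The difficulty is to remove these variables.

One way of doing so is Shepherd-Barron's method of covariants \cite{SB}, developed further in \cite{BB}. One maps the space of forms equivariantly to a small representation, and shows that the equations of a fibre are linear in sufficiently many coefficients of the form. We use the same principle, with only one equation and one coefficient. A contravariant $\Psi\colon V\ra E^*$ attaches a line in $\IP(E)$ to a general octic, and the points of this line provide the factor $\IP^1$.

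\subsection*{Structure of the paper and main results}

In Section \ref{sect: contravariant} we construct the contravariant. Its symbol is obtained from the cubic one-form vanishing at seven points of the plane, together with the symbols of the Aronhold invariant and of the Hessian of a ternary cubic.

\begin{thm}[Theorem \ref{thm: contravariant}]
There is a non-zero $\SL(E)$-equivariant polynomial map $\Psi\colon V\ra E^*$, homogeneous of degree $7$, such that $\Psi(F+ta^8)$ has degree at most one in $t$ for all $F\in V$ and $a\in E$.
\end{thm}

In Section \ref{sect: rationality} we compute in two ways the quotient of the incidence variety defined by such a contravariant. This gives the main result.

\begin{thm}[Theorem \ref{thm: main}]
Over any field $k$ of characteristic zero, the field $k(V)^{\SL(E)}$ is a purely transcendental extension of $k$, and $\mathcal{C}_8\times\IP^1$ is birational to $\IP^{37}$.
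\end{thm}

We conclude with an application to surfaces of general type (Corollary \ref{cor: horikawa}). No computer calculation is used.

\subsection*{Notations and conventions}

Varieties are defined over $k$, while points and irreducibility refer to an algebraic closure of $k$. For a vector space or a vector bundle, $\IP(-)$ denotes the variety of lines.

We fix a basis $x,y,z$ of $E$, with dual basis $X,Y,Z$, and we write $\langle\cdot,\cdot\rangle$ for the pairing between $E^*$ and $E$. The determinant of three vectors is denoted by $(abc)$, with $(xyz)=1$; it identifies $\bigwedge^2E^*$ with $E$. A homogeneous polynomial map $f$ of degree $d$ on $E$ is identified with the linear map on $\Sym^dE$ which sends $a^d$ to $f(a)$.

We set $G=\SL(E)$. The moduli space $\mathcal{C}_8=\IP(V)/\!/G$ has dimension $36$ and function field $k(\IP(V))^G$. An action is \emph{generically free} if the stabilizer of a general point is trivial.

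\section{A contravariant of ternary octics}\label{sect: contravariant}

\subsection{Contravariants and their symbols}

By a \emph{contravariant of degree $m$} we mean a $G$-equivariant polynomial map $\Psi\colon V\ra E^*$ which is homogeneous of degree $m$. We use the same letter for the associated symmetric multilinear map $V^m\ra E^*$. The \emph{symbol} of $\Psi$ is
\[
\psi\colon E^m\ra E^*,\qquad \psi(a_1,\dots,a_m)=\Psi(a_1^8,\dots,a_m^8).
\]
Eighth powers span $V$. Therefore $\Psi\mapsto\psi$ is a bijection between contravariants of degree $m$ and symmetric $G$-equivariant polynomial maps $E^m\ra E^*$ which are homogeneous of degree $8$ in each argument.

\begin{defi}
A contravariant $\Psi$ is \emph{linear along powers} if $\Psi(F+ta^8)$ has degree at most one in $t$, for all $F\in V$ and $a\in E$.
\end{defi}

\begin{lemma}\label{lemma: symbols}
Let $\Psi$ be a non-zero contravariant with symbol $\psi$.
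\begin{enumerate}
\item If $\psi$ vanishes whenever $a_1=a_2$, then $\Psi$ is linear along powers.
\item The polynomial $F\mapsto\langle\Psi(F),x\rangle$ has positive degree in the coefficient of $x^8$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the degree of $\Psi$. A cube root of unity $\zeta$, seen as a central element of $G$, acts as $\zeta^2$ on both $V$ and $E^*$, hence $m\equiv1\pmod 3$. Schur's lemma excludes $m=1$, so $m\geq4$.

(1) By multilinearity, the hypothesis gives $\Psi(a^8,a^8,F_3,\dots,F_m)=0$ for all $a\in E$ and $F_i\in V$. Thus the coefficient of $t^j$ in $\Psi(F+ta^8)$ vanishes for every $j\geq2$.

(2) Assume the contrary. Then $\langle\Psi(x^8,F,\dots,F),x\rangle=0$ for all $F$. The group $G$ is transitive on $E\setminus\{0\}$, so after polarizing we obtain $\langle\psi(a_1,\dots,a_m),a_1\rangle=0$ identically. By symmetry, $\psi(a_1,\dots,a_m)$ annihilates $a_2$ and $a_3$ as well. Three general vectors form a basis of $E$, hence $\psi=0$, which is a contradiction.
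\end{proof}

\subsection{Cubic one-forms through seven points}

Consider the $G$-module
\[
W=\ker\left(\Sym^3E^*\otimes E^*\longrightarrow\Sym^4E^*\right),
\]
where the map is multiplication. It has dimension $30-15=15$. Its elements are the homogeneous cubic maps $\omega\colon E\ra E^*$ such that $\langle\omega(a),a\rangle=0$ for all $a$. We also regard them as linear maps $\Sym^3E\ra E^*$.

For $a\neq0$, evaluation at $a$ maps $W$ to the plane $a^\perp\subset E^*$, and this map is surjective. Indeed, it is enough to check this for $a=x$, where we can use $X^3\otimes Y-X^2Y\otimes X$ and $X^3\otimes Z-X^2Z\otimes X$. Under the identification $\bigwedge^2E^*=E$, the line $\bigwedge^2(a^\perp)$ is spanned by $a$. We can then define $\beta_a\in\bigwedge^2W^*$ by
\[
\omega(a)\wedge\omega'(a)=\beta_a(\omega,\omega')\,a .
\]
The map $a\mapsto\beta_a$ is regular on $E\setminus\{0\}$, so it extends to a polynomial map on $E$. It is $G$-equivariant and homogeneous of degree $5$. For $a\neq0$, the form $\beta_a$ is the wedge product of two linear forms on $W$ whose common kernel is $\{\omega\in W\mid\omega(a)=0\}$.

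\begin{rem}
The linear map $\Sym^5E\ra\bigwedge^2W^*$ defined by $\beta$ is well known: it is the Young flattening of ternary quintics, used in \cite{LO} and \cite{OO} to study sums of powers.
\end{rem}

As $G$ acts trivially on $\bigwedge^{15}W$, we may fix a $G$-equivariant isomorphism $\bigwedge^{14}W^*\cong W$, defined over $\IQ$. For $\ba=(a_1,\dots,a_7)\in E^7$ we set
\[
\omega_\ba=\beta_{a_1}\wedge\dots\wedge\beta_{a_7}\in W,\qquad
W(\ba)=\{\omega\in W\mid \omega(a_1)=\dots=\omega(a_7)=0\}.
\]

\begin{lemma}\label{lemma: seven points}\leavevmode
\begin{enumerate}
\item The map $\ba\mapsto\omega_\ba$ is symmetric, $G$-equivariant and homogeneous of degree $5$ in each argument.
\item If $a_1=a_2$, then $\omega_\ba=0$.
\item If all $a_i$ are non-zero, then $\dim W(\ba)\geq1$. When equality holds, $\omega_\ba$ is a generator of $W(\ba)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because two-forms commute in the exterior algebra, and the second because $\beta_a$ is decomposable. For the third, $\omega_\ba$ is the wedge product of $14$ linear forms on $W$ with common kernel $W(\ba)$. If this kernel is a line, then the forms are independent and their product corresponds to a non-zero vector of that line.
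\end{proof}

\subsection{Construction of the contravariant}

We will use the classical symbols of the Aronhold invariant and of the Hessian of a ternary cubic:
\[
S(a,b,c,d)=(abc)(abd)(acd)(bcd),\qquad H(a,b,c)=(abc)^2\, a\cdot b\cdot c\in\Sym^3E.
\]
Both are $G$-equivariant, symmetric and homogeneous of degree $3$ in each argument. Moreover, $S$ vanishes when two of its arguments coincide. For $\ba\in E^7$ we define
\[
C(\ba)=\sum_{I\sqcup J=\{1,\dots,7\}}S(a_J)\,H(a_I)\in\Sym^3E,
\]
where the sum runs over the partitions with $|I|=3$ and $|J|=4$. Finally, we apply the linear map $\omega_\ba$ to this tensor:
\begin{equation}\label{eq: symbol}
\psi(\ba)=\omega_\ba\left(C(\ba)\right)\in E^*.
\end{equation}

\begin{theorem}\label{thm: contravariant}
The map \eqref{eq: symbol} is the symbol of a non-zero contravariant of degree $7$ which is linear along powers.
\end{theorem}

\begin{proof}
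By Lemma \ref{lemma: seven points}, the map $\psi$ is symmetric, $G$-equivariant and homogeneous of degree $5+3=8$ in each argument, and it vanishes when $a_1=a_2$. In view of Lemma \ref{lemma: symbols}(1), we only have to prove that $\psi\neq0$. Since $\psi$ is defined over $\IQ$, we may do this over $\IC$.

Let $w=x+y+z$ and consider, for $\varepsilon\in\IC$,
\[
\ba(\varepsilon)=(x,\ x+\varepsilon y,\ y,\ y+\varepsilon z,\ z,\ z+\varepsilon x,\ w).
\]
We study the two ingredients of \eqref{eq: symbol} as $\varepsilon$ tends to zero.

For $\varepsilon=0$, a term of $C$ can be non-zero only if $a_J$ consists of $w$ and of one copy of each of $x,y,z$. There are eight such terms, and in all of them $a_I$ consists of $x,y,z$. Since $S(x,y,z,w)=-1$, we get
\begin{equation}\label{eq: limit C}
C(\ba(0))=-8\,xyz\in\Sym^3E.
\end{equation}

Now let $W_\varepsilon\subset W$ be the subspace of the maps which annihilate the seven tensors
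\[
x^3,\quad y^3,\quad z^3,\quad w^3,\quad
\frac{(x+\varepsilon y)^3-x^3}{3\varepsilon},\quad
\frac{(y+\varepsilon z)^3-y^3}{3\varepsilon},\quad
\frac{(z+\varepsilon x)^3-z^3}{3\varepsilon}.
\]
These depend polynomially on $\varepsilon$, and $W_\varepsilon=W(\ba(\varepsilon))$ for $\varepsilon\neq0$. For $\varepsilon=0$ the last three tensors are $x^2y$, $y^2z$ and $z^2x$. In this case, the cubic forms annihilating all seven are the combinations of $X^2Z$, $XY^2$, $YZ^2$ and $XYZ$ which vanish at $(1,1,1)$. A basis of this space is
\[
n_1=XZ(X-Y),\qquad n_2=XY(Y-Z),\qquad n_3=YZ(Z-X).
\]
Hence the elements of $W_0$ are the sums $\sum n_i\otimes\ell_i$, with $\ell_i\in E^*$, such that $\sum n_i\ell_i=0$. Restricting this relation to $Y=0$, to $Z=0$ and to $X=0$, we find $\ell_1=c_1Y$, $\ell_2=c_2Z$ and $\ell_3=c_3X$ for some constants $c_i$. The relation then reads
\[
XYZ\left(c_1(X-Y)+c_2(Y-Z)+c_3(Z-X)\right)=0,
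\]
that is, $c_1=c_2=c_3$. Thus $W_0$ is the line spanned by
\[
\eta_0=n_1\otimes Y+n_2\otimes Z+n_3\otimes X .
\]
As a linear form on $\Sym^3E$, the monomial $XYZ$ takes the value $1/6$ on $xyz$, while the other monomials take the value $0$. Therefore
\begin{equation}\label{eq: limit eta}
\eta_0(xyz)=-\tfrac16\,(X+Y+Z).
\end{equation}

The linear system defining $W_\varepsilon$ has rank $14$ at $\varepsilon=0$, and it has rank at most $14$ for $\varepsilon\neq0$ by Lemma \ref{lemma: seven points}(3). Its rank is then equal to $14$ near $0$. So, for small $\varepsilon$, the space $W_\varepsilon$ is a line, with a generator $\eta_\varepsilon$ tending to $\eta_0$. By \eqref{eq: limit C} and \eqref{eq: limit eta},
\[
\lim_{\varepsilon\to0}\eta_\varepsilon\left(C(\ba(\varepsilon))\right)=\tfrac43\,(X+Y+Z)\neq0 .
\]
For small $\varepsilon\neq0$, the vector $\omega_{\ba(\varepsilon)}$ is a non-zero multiple of $\eta_\varepsilon$, again by Lemma \ref{lemma: seven points}(3). We conclude that $\psi(\ba(\varepsilon))\neq0$.
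\end{proof}

\begin{cor}\label{cor: coprime}
There is a non-zero contravariant which is linear along powers and whose three components have no common factor.
\end{cor}

\begin{proof}
Let $\Psi$ be as in Theorem \ref{thm: contravariant}, and let $g$ be the greatest common divisor of its components. The polynomial $g$ is homogeneous and $G$ preserves it up to scalars. As $G$ has no non-trivial characters, $g$ is invariant, so $\Psi/g$ is a contravariant. Each component of $(\Psi/g)(F+ta^8)$ divides the corresponding component of $\Psi(F+ta^8)$ in the polynomial ring $k[V\times E][t]$. Hence it has degree at most one in $t$.
\end{proof}

\section{Rationality of the field of invariants}\label{sect: rationality}

\subsection{Quotients by a parabolic subgroup}

We first recall two standard facts, for which we refer to \cite{BK} and \cite{CTS}. The first one is known as the no-name lemma.

\begin{lemma}\label{lemma: no-name}
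Let $\Gamma$ be a linear algebraic group acting generically freely on an irreducible variety $B$.
\begin{enumerate}
\item Every $\Gamma$-equivariant vector bundle $\mathcal{F}$ of rank $r$ on $B$ is equivariantly isomorphic, over a dense invariant open subset $B^0$, to $B^0\times\IA^r$ with the trivial action on $\IA^r$. In particular, $k(\IP(\mathcal{F}))^\Gamma$ is purely transcendental of degree $r-1$ over $k(B)^\Gamma$.
\item Assume that $\Gamma$ is a rational variety and that every $\Gamma$-torsor over a field extension of $k$ is trivial. Then $k(B)$ is purely transcendental of degree $\dim\Gamma$ over $k(B)^\Gamma$.
\end{enumerate}
\end{lemma}

Let $P\subset\PGL(E)$ be the stabilizer of $[x]\in\IP(E)$. We identify it with
\[
\{g\in\GL(E)\mid g(x)=x\}\cong\mathbb{G}_a^2\rtimes\GL_2 .
\]
This is a connected group of dimension $6$. It satisfies the assumptions of Lemma \ref{lemma: no-name}(2) by Hilbert's Theorem 90. It acts linearly on $V$, preserving the subspaces
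\[
V_j=x^j\cdot\Sym^{8-j}E,\qquad 0\leq j\leq8 .
\]
Notice that $V_8$ is the line spanned by $x^8$, and that $\dim V/V_2=17$ and $\dim V_2/V_8=27$.

\begin{lemma}\label{lemma: free}
The action of $P$ on $\IP(V/V_2)$ is generically free.
\end{lemma}

\begin{proof}
A general point is represented by $f_0(y,z)+xf_1(y,z)$, where $f_0$ and $f_1$ are general binary forms of degrees $8$ and $7$. Let $g\in P$ fix this point. The image of $g$ in $\PGL_2$ preserves the set of roots of $f_0$. It is therefore trivial, since a general set of eight points of $\IP^1$ has no projective automorphisms. Thus
\[
g(y)=\mu y+sx,\qquad g(z)=\mu z+tx
\]
for some scalars $s,t$ and $\mu\neq0$. Modulo $V_2$ we have
\[
g(f_0+xf_1)=\mu^8f_0+\mu^7x\left(f_1+s\,\partial_yf_0+t\,\partial_zf_0\right).
\]
This is proportional to $f_0+xf_1$ only if $(\mu-1)f_1=s\,\partial_yf_0+t\,\partial_zf_0$. The three forms $f_1$, $\partial_yf_0$, $\partial_zf_0$ are linearly independent, so $\mu=1$ and $s=t=0$.
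\end{proof}

\begin{prop}\label{prop: parabolic}
The field $k(\IP(V/V_8))^P$ is purely transcendental of degree $37$ over $k$.
\end{prop}

\begin{proof}
Let $B=\IP(V/V_2)\cong\IP^{16}$ and $K=k(B)^P$. Let $\mathcal{F}$ be the vector bundle on $B$ whose fibre over a line of $V/V_2$ is the preimage of that line in $V/V_8$. It is $P$-equivariant of rank $28$, and the natural morphism $\IP(\mathcal{F})\ra\IP(V/V_8)$ is equivariant and birational. By Lemma \ref{lemma: free} we can apply both parts of Lemma \ref{lemma: no-name}, which give
\[
k(\IP(V/V_8))^P\cong K(t_1,\dots,t_{27}),\qquad K(t_1,\dots,t_6)\cong k(\IP^{16}),
\]
where the $t_i$ are independent variables. Hence $k(\IP(V/V_8))^P\cong k(\IP^{16})(t_7,\dots,t_{27})$.
\end{proof}

\subsection{The incidence variety}

From now on $\Psi$ is a contravariant as in Corollary \ref{cor: coprime}. We consider the $\PGL(E)$-invariant hypersurface
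\[
D=\left\{([F],[a])\in\IP(V)\times\IP(E)\mid\langle\Psi(F),a\rangle=0\right\}.
\]
Its equation is linear in $a$, with coprime coefficients, so $D$ is irreducible. We describe the field $k(D)^G$ by means of each of the two projections.

\begin{prop}\label{prop: first projection}
The field $k(D)^G$ is purely transcendental of degree one over $k(\mathcal{C}_8)$.
\end{prop}

\begin{proof}
Over the open subset of $\IP(V)$ where $\Psi\neq0$, the planes $\ker\Psi(F)\subset E$ form a $G$-equivariant vector bundle $\mathcal{K}$ of rank two, and $D$ coincides with $\IP(\mathcal{K})$. A central element $\zeta\in G$ acts as $\zeta$ on the fibres of $\mathcal{K}$, and as $\zeta^8$ on those of the tautological line bundle $\mathcal{O}(-1)$. It thus acts trivially on $\mathcal{K}\otimes\mathcal{O}(-1)$, which is then a $\PGL(E)$-equivariant bundle with the same projectivization as $\mathcal{K}$.

The action of $\PGL(E)$ on $\IP(V)$ is generically free, because a general plane curve of degree at least four has no non-trivial projective automorphisms (see for instance \cite{Poonen}). The claim follows from Lemma \ref{lemma: no-name}(1).
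\end{proof}

\begin{prop}\label{prop: second projection}
The field $k(D)^G$ is isomorphic over $k$ to $k(\IP(V/V_8))^P$.
\end{prop}

\begin{proof}
Let $D_x\subset\IP(V)$ be the fibre of $D$ over $[x]$. Since $\IP(E)=\PGL(E)/P$, we have $D\cong\PGL(E)\times^PD_x$. The connected group $P$ preserves each irreducible component of $D_x$, so the irreducibility of $D$ implies that of $D_x$. Moreover, restriction to the fibre gives an isomorphism $k(D)^G\cong k(D_x)^P$.

The hypersurface $D_x$ is the zero locus of $h(F)=\langle\Psi(F),x\rangle$. Let $u$ be the coefficient of $x^8$ in $F$. Since $\Psi$ is linear along powers, we can write
\[
h=Au+R,
\]
where $A$ and $R$ are polynomials in the other coefficients of $F$, i.e.\ polynomials on $V/V_8$. By Lemma \ref{lemma: symbols}(2) we have $A\neq0$. The subset of $D_x$ where $A\neq0$ is the graph $u=-R/A$. It is non-empty and open, hence dense in $D_x$. Therefore the projection from the point $[x^8]$ restricts to a birational map $D_x\dashrightarrow\IP(V/V_8)$. This projection is $P$-equivariant, so $k(D_x)^P\cong k(\IP(V/V_8))^P$.
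\end{proof}

\begin{theorem}\label{thm: main}
Over any field $k$ of characteristic zero, the field $k(V)^{G}$ is a purely transcendental extension of $k$, and $\mathcal{C}_8\times\IP^1$ is birational to $\IP^{37}$.
\end{theorem}

\begin{proof}
Propositions \ref{prop: first projection}, \ref{prop: second projection} and \ref{prop: parabolic} give in turn
\[
k(\mathcal{C}_8\times\IP^1)\cong k(D)^G\cong k(\IP(V/V_8))^P\cong k(\IP^{37}).
\]

It remains to identify $k(V)^G$ with $k(\mathcal{C}_8\times\IP^1)$. As $G$ has no non-trivial characters, every invariant rational function on $V$ is a quotient of invariant polynomials. Hence $k(V)^G$ is generated by homogeneous elements. The degrees of its non-zero homogeneous elements form a subgroup $e\IZ\subset\IZ$, with $e>0$ because the discriminant is an invariant. Choose a homogeneous element $\tau$ of degree $e$. Every homogeneous element of $k(V)^G$ is the product of a power of $\tau$ and an invariant of degree zero, so $k(V)^G=k(\mathcal{C}_8)(\tau)$. Finally, $\tau$ is transcendental over $k(\mathcal{C}_8)$, since its powers have distinct degrees.
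\end{proof}

By Horikawa \cite{Horikawa}, the minimal complex surfaces of general type with $K^2=2$ and $p_g=3$ form an irreducible moduli space. For its general member, the canonical map is a double cover of $\IP^2$ branched along a smooth octic, and every smooth octic occurs in this way. This moduli space is therefore birational to $\mathcal{C}_8$, and we obtain the following.

\begin{cor}\label{cor: horikawa}
The product with $\IP^1$ of the moduli space of minimal complex surfaces of general type with $K^2=2$ and $p_g=3$ is rational.
\end{cor}

\begin{rem}
To treat $\mathcal{C}_8$ itself along these lines, one would have to impose on the point $[a]$ a second equation, coming from an independent contravariant, and to solve the two equations simultaneously. Linearity along powers provides only the single linear variable $u$. We have not found a second one, and we leave the rationality of $\mathcal{C}_8$ open.
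\end{rem}

\end{document}
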